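\documentclass[letterpaper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\intd}{\,\mathrm{d}}

\begin{document}

\title{On the Geometric Dilation of Point Sets:\\
A Lower Bound from Euler's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{geometric dilation} of a plane graph with curved edges is the
supremum, over all pairs of its points, of their distance in the graph divided
by their Euclidean distance.
Dumitrescu, Ebbers-Baumann, Gr\"une, Klein and Rote showed that some finite
point sets lie in no plane graph of dilation below $(1+10^{-11})\pi/2$.
Their proof combines a stability theorem for closed curves with a difficult
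disk packing theorem, on which their statement is conditional.

We give a short proof that needs neither.
It bounds one integral from below along each cycle of a tiling, and from above
along each arc shared by two cycles. Euler's formula then shows that the two
bounds conflict. The result is unconditional, and the constant improves to
$1.01\,\pi/2>1.586$.

\vspace{1em}
\noindent{\em Key words:}
computational geometry, dilation, distortion, lower bound, halving chord,
isometric cycle, Euler's formula
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph drawn in the plane without crossings, with rectifiable
curves as edges. For points $p,q$ of $G$, which may lie inside edges, write
$d_G(p,q)$ for the length of a shortest path joining them in $G$.
The \emph{geometric dilation} of $G$ is
\[
  \delta(G):=\sup_{p,q\in G,\ p\ne q}\frac{d_G(p,q)}{|pq|}.
\]
If $G$ is a street map, this is the worst detour between two addresses.
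Ebbers-Baumann, Gr\"une and Klein~\cite{egk1} asked what dilation suffices to
accommodate an arbitrary finite set of sites, that is, for the value of
\[
  \Delta:=\sup_{P\ \mathrm{finite}}\ \inf_{G\supset P}\ \delta(G).
\]
They proved $\pi/2\le\Delta<1.678$ and conjectured that $\Delta>\pi/2$.
Their lower bound comes from a single cycle, since every closed curve has
dilation at least $\pi/2$, a fact that goes back to Gromov~\cite{glp,ks}.

The conjecture is the subject of the main theorem of Dumitrescu,
Ebbers-Baumann, Gr\"une, Klein and Rote~\cite[Theorem~2]{degkr};
see also~\cite{gruene}.
They cover a square by cycles of $G$ and prove that a cycle of dilation near
$\pi/2$ lies in a thin ring. They then invoke a theorem of Kuperberg, Kuperberg,
Matou\v{s}ek and Valtr~\cite{kkmv}: a packing of disks of radius at most~$1$
cannot cover a square of side~$4$ after each disk is enlarged by the factor
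$\Lambda=1.00001$.
They report an apparently overlooked case in the proof of that theorem, which
they believe can be repaired, and so they state their result conditionally.
If the packing theorem holds with a factor $\Lambda\le1.03$, then
\begin{equation}\label{old}
  \Delta\ \ge\ \Bigl(1+\Bigl(\frac{\Lambda-1}{3}\Bigr)^2\Bigr)\frac\pi2 .
\end{equation}
For $\Lambda=1.00001$ this exceeds $(1+10^{-11})\pi/2$.
We know of no later improvement, and of no proof that avoids disk packings.

Here we prove $\Delta\ge1.01\,\pi/2$ with no hypothesis.
The right side of~\eqref{old} is at most $1.0001\,\pi/2$, so this gives
\eqref{old} for every admissible~$\Lambda$.

The idea is to look at the \emph{directions} of the cycles and ignore their
positions. In Section~\ref{fields} we show that the tangent of a cycle of small
dilation follows, on average, a unit vector that turns at constant speed.
Along an arc shared by two neighboring cycles, their two vectors turn in
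opposite senses, so the arc can follow both only if it is short.
In Section~\ref{tilings} Euler's formula shows that a cycle has too few
neighbors, on average, for the shared arcs to be that short.
This averaging treats cycles of all sizes at once, and it replaces the ring
lemma and the packing theorem together.
Section~\ref{cycles} supplies the cycles, and Section~\ref{main} completes
the proof.

Several ingredients are borrowed. From~\cite{degkr} we keep the use of a grid
and of maximal shortest enclosing cycles. Halving chords were applied to dilation
in~\cite{egk2,degkr}, and comparing the speed of such a chord with its length is
the idea behind Gromov's bound; see~\cite{ks}. The integral in
Section~\ref{fields} is a first Fourier coefficient, and Fourier methods for chord
lengths appear in~\cite{acfgh}. Summing over cells by means of Euler's formula is
familiar from the honeycomb problem~\cite{hales}. The lemmas of
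Section~\ref{cycles} are versions of known ones and are credited there.
What we believe to be new is the combination in Sections~\ref{fields}
and~\ref{tilings}. All lemmas are proved in full.

\section{Basic Definitions and Properties}

We identify the plane with $\mathbb C$, write $\langle\cdot,\cdot\rangle$ for the
Euclidean scalar product, and write $B_R(x)$ for the closed disk of radius $R$
about~$x$. Throughout,
\[
  \delta_0:=1.01\,\frac\pi2<1.6
  \qquad\text{and}\qquad
  \alpha:=\frac{\pi}{12}.
\]

A \emph{cycle} $C$ is a rectifiable simple closed curve. It has length $|C|$ and
\emph{encloses} the open region $\inn C$, its \emph{interior}.
We always parameterize $C$ counterclockwise by arc length, by a
$|C|$-periodic function $c(t)$. The unit tangent $\tau=\dot c$ exists almost
everywhere. The points $c(t)$ and $c(t+|C|/2)$ are the ends of a
\emph{halving chord}. Their distance along $C$ is $|C|/2$, so
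\begin{equation}\label{halving}
  \bigl|c(t)-c(t+|C|/2)\bigr|\ \ge\ \frac{|C|}{2\delta(C)} .
\end{equation}
If $|C|=2\pi r$, a \emph{rotating field} on $C$ is a unit vector field of the form
$u(t)=e^{i(t/r+a)}$ with a real constant~$a$. The tangent of a circle is an example.

We use two classical facts. The first is the Jordan--Sch\"onflies
theorem~\cite{thomassen}: a homeomorphism from the unit circle onto a simple
closed curve $C$ extends to a homeomorphism from the closed unit disk onto
$C\cup\inn C$. The second follows from Euler's formula: a simple planar graph
with $n$ vertices has at most $3n$ edges.

\section{Rotating Fields on Closed Curves}\label{fields}

We estimate the integral of $\langle\tau,u\rangle$ with respect to arc length,
first from below along a whole cycle.

\begin{lem}\label{one}
Every cycle $C$ with $\delta(C)\le\delta_0$ has a rotating field $u$ with
\[
  \int_C\langle\tau,u\rangle\ \ge\ 0.9896\,|C| .
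\]
\end{lem}

\begin{pf}
Scale so that $|C|=2\pi$, and let $v(t):=c(t)-c(t+\pi)$.
Then $|\dot v|\le2$, and $|v|\ge2/1.01$ by~\eqref{halving}.

The curve $v$ winds once counterclockwise around~$0$. To see this, extend
$e^{it}\mapsto c(t)$ to a homeomorphism $F$ of the closed unit disk onto
$C\cup\inn C$. The curves $F(e^{it})-F(-se^{it})$, for $0\le s\le1$, avoid $0$
and deform $c-F(0)$ into~$v$.

Hence $v(t)=|v(t)|\,e^{i(t+\psi(t))}$ with a $2\pi$-periodic Lipschitz
function~$\psi$. Almost everywhere
$1+\dot\psi\le|\dot v|/|v|\le1.01$, so $\dot\psi\le1/100$.
A maximum of $\psi$ follows each minimum within time $2\pi$, so
$\max\psi-\min\psi\le2\pi/100$. Choose $a$ with $|\psi-a|\le\pi/100$ everywhere,
and put $w(t):=e^{i(t+a)}$ and $u:=iw$.
Integrating by parts, and then using $w(t+\pi)=-w(t)$, we get
\begin{align*}
  \int_0^{2\pi}\langle\dot c,u\rangle\intd t
  &=\int_0^{2\pi}\langle c,w\rangle\intd t
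   =\frac12\int_0^{2\pi}\langle v,w\rangle\intd t\\
  &=\frac12\int_0^{2\pi}|v|\cos(\psi-a)\intd t
   \ \ge\ 2\pi\,\frac{\cos(\pi/100)}{1.01}.
\end{align*}
Finally, $\cos(\pi/100)>0.9995>1.01\cdot0.9896$.
\end{pf}

The estimate from above concerns two neighbors and does not involve dilation.

\begin{lem}\label{two}
Let $C_1,C_2$ be cycles with disjoint interiors, lengths $2\pi r_1,2\pi r_2$,
tangents $\tau_1,\tau_2$ and rotating fields $u_1,u_2$.
If they share an arc $A$ with $|A|\le\pi\min(r_1,r_2)$, then
\[
  \int_A\bigl(\langle\tau_1,u_1\rangle+\langle\tau_2,u_2\rangle\bigr)
  \ \le\ 2|A|\cos\alpha+8(\sin\alpha-\alpha\cos\alpha)\min(r_1,r_2).
\]
\end{lem}

\begin{pf}
The two interiors lie on opposite sides of $A$, so the cycles traverse $A$ in
opposite directions. Thus $\tau_2=-\tau_1$, and the integrand is at most
$|u_1-u_2|$. Let $s$ be arc length on $A$ in the direction of $C_1$, and define
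$\rho$ by $1/\rho=1/r_1+1/r_2$.
Then $u_1=e^{i(s/r_1+a_1)}$ and $u_2=e^{i(-s/r_2+a_2)}$ for some constants
$a_1,a_2$, so
\[
  |u_1-u_2|=2|\sin\beta|,\qquad
  \beta:=\frac{s}{2\rho}+\frac{a_1-a_2}{2}.
\]
Along $A$, the angle $\beta$ covers an interval of length $|A|/(2\rho)\le\pi$,
which is at most one period of $|\sin\beta|$.
Within the period $[0,\pi]$, we have $|\sin\beta|>\cos\alpha$ only for
$|\beta-\pi/2|<\alpha$. Therefore
\begin{align*}
  \int_A\bigl(|u_1-u_2|-2\cos\alpha\bigr)\intd s
  &\le 2\rho\int_{\pi/2-\alpha}^{\pi/2+\alpha}(2\sin\beta-2\cos\alpha)\intd\beta\\
  &=8\rho\,(\sin\alpha-\alpha\cos\alpha).
\end{align*}
Since $\rho\le\min(r_1,r_2)$ and $\sin\alpha>\alpha\cos\alpha$, the lemma follows.
\end{pf}

\section{A Length Inequality for Tilings}\label{tilings}

Let $Z,C_1,\dots,C_n$ be cycles of a plane graph. We say that $C_1,\dots,C_n$
\emph{tile} $Z$ if
\begin{itemize}
\item[(T1)] their interiors are pairwise disjoint, and the closures of these
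  interiors have union $Z\cup\inn Z$;
\item[(T2)] any two of them that share an edge intersect in a single path, whose
  length is at most half the length of either cycle.
\end{itemize}
The next lemma says that tiles of small dilation cannot be much longer, in total,
than the outer boundary.

\begin{lem}\label{tiling}
If $C_1,\dots,C_n$ tile $Z$ and $\delta(C_j)\le\delta_0$ for all $j$, then
$\sum_j|C_j|\le40\,|Z|$.
\end{lem}

\begin{pf}
Write $|C_j|=2\pi r_j$ and $S:=\sum_j|C_j|$.
Let $E$ be the set of pairs $\{j,k\}$ such that $C_j$ and $C_k$ share an edge, and
let $A_{jk}$ be their common path. By (T1), each edge of $Z$ lies on exactly one
tile, and every other edge of a tile lies on exactly two. Hence
\begin{equation}\label{count}
  S=|Z|+2\sum_{E}|A_{jk}| .
\end{equation}

The pairs in $E$ form a simple planar graph, a subgraph of the dual of
$\bigcup_jC_j$. For every $t>0$, the indices $j$ with $r_j>t$ therefore span at
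most $3\cdot\#\{j:r_j>t\}$ pairs of~$E$. Integrating over $t$
gives\footnote{With vertex degrees in place of the $r_j$, this is a well-known
estimate of Chiba and Nishizeki~\cite{cn}.}
\begin{equation}\label{euler}
  \sum_E\min(r_j,r_k)\ \le\ 3\sum_jr_j\ =\ \frac{3S}{2\pi}\ =\ \frac{S}{8\alpha}.
\end{equation}

Give each $C_j$ the field $u_j$ of Lemma~\ref{one} and add up the integrals.
The edges of $Z$ contribute at most $|Z|$. By (T2), Lemma~\ref{two} applies to each
$A_{jk}$. With \eqref{count} and~\eqref{euler} we obtain
\begin{align*}
  0.9896\,S\ \le\ \sum_j\int_{C_j}\langle\tau_j,u_j\rangle
  &\le |Z|+(S-|Z|)\cos\alpha+(\sin\alpha-\alpha\cos\alpha)\frac S\alpha\\
  &=(1-\cos\alpha)\,|Z|+\frac{\sin\alpha}{\alpha}\,S .
\end{align*}
Since $1-\cos\alpha<0.035$ and $(\sin\alpha)/\alpha<0.9887$, this yields
$0.0009\,S\le0.035\,|Z|$, and so $S\le40\,|Z|$.
\end{pf}

\section{Isometric Cycles and Enclosing Cycles}\label{cycles}

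Let $G$ be a connected plane graph. After subdividing edges, we may assume that it
has no loops or parallel edges. The boundary of a face can have larger dilation
than $G$, because of shortcuts outside it, so faces are not suitable as tiles.
We use isometric cycles instead.

To break ties, give the $k$-th edge $e_k$ the \emph{weight} $|e_k|+\eta2^{-k}$,
where $\eta>0$ is smaller than every nonzero difference between the total lengths
of two edge sets. Then different edge sets have different weights, and the lighter
of two sets is never the longer. So any two vertices are joined by a unique
lightest path, which we call their \emph{geodesic}. Geodesics are shortest paths,
and their subpaths are geodesics. A cycle of $G$ is \emph{isometric} if it
contains the geodesic between any two of its vertices.
The following properties are standard in the study of minimum cycle bases;
see~\cite{hm} and~\cite[Lemma~2]{bsw}.

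\begin{lem}\label{iso}
Let $C$ and $C'$ be distinct isometric cycles.
\begin{itemize}
\item[\rm(i)] $\delta(C)\le\delta(G)$.
\item[\rm(ii)] A geodesic whose ends are not in $\inn C$ does not meet $\inn C$.
\item[\rm(iii)] $C\cap C'$ is empty, a vertex, or a path of length at most
  $\frac12\min(|C|,|C'|)$. The interiors of $C$ and $C'$ are nested or disjoint.
\end{itemize}
Moreover, if some cycle of $G$ encloses a point $x\notin G$, then
\begin{itemize}
\item[\rm(iv)] the lightest cycle enclosing $x$ is isometric.
\end{itemize}
\end{lem}

\begin{pf}
(i) A path between two points of $C$ can leave and rejoin $C$ only at vertices.
Each such excursion can be replaced by a geodesic, which lies on $C$ and is no
longer. So $d_C=d_G$ on $C$.

(ii) Otherwise a subpath joining two vertices of $C$ meets $\inn C$.
This subpath is a geodesic, so it lies on $C$, a contradiction.

(iii) The subgraph $C\cap C'$ contains the geodesic between any two of its
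vertices. If it is nonempty, it is thus a connected proper subgraph of $C$, hence a
path or a vertex, and it is the geodesic between its ends. This gives the length
bound. It also follows that $C\setminus C'$ is connected, so it lies wholly inside
or wholly outside $C'$. The same holds with $C$ and $C'$ exchanged.
If either cycle runs inside the other, the interiors are nested.
If not, neither interior meets the boundary of the other, and they are disjoint.

(iv) Suppose this cycle $D$ is not isometric. Then some geodesic $\gamma$ joins two
vertices of $D$ and has nothing else in common with~$D$. It is lighter than both
arcs of $D$ between these vertices. So the two cycles formed by $\gamma$ and one of
the arcs are both lighter than~$D$. Suitably oriented, their winding numbers around
$x$ add up to that of $D$. Hence one of them encloses $x$, a contradiction.
\end{pf}

We also need short cycles around given points. The next lemma adapts the argument
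of Ebbers-Baumann et al.~\cite{egk1} for a regular pentagon; see
also~\cite[Theorem~1]{aronov}.

\begin{lem}\label{hex}
Let $\delta(G)\le1.6$. Let $p_1,\dots,p_6$ be vertices within distance $R/100$ of
the consecutive corners of a regular hexagon with center $x$ and circumradius~$R$,
and put $p_7:=p_1$. Then the union of the geodesics from $p_j$ to $p_{j+1}$ contains
a cycle $Z$ with
\[
  |Z|\le10R\qquad\text{and}\qquad B_{R/10}(x)\subset\inn Z\subset B_{2R}(x).
\]
\end{lem}

\begin{pf}
The $j$-th geodesic has length at most $1.6\cdot1.02R<1.65R$. So both it and the
segment $p_jp_{j+1}$ lie in the convex set
$K_j:=\{y:|yp_j|+|yp_{j+1}|\le1.65R\}$.
For $y\in K_j$, the triangle inequality gives
\[
  (1.98-1.65)R\ \le\ 2|xy|\ \le\ (2.02+1.65)R .
\]
Thus $K_j\subset B_{2R}(x)\setminus B_{R/10}(x)$.
Deforming each geodesic into its segment within $K_j$, we see that the closed walk
formed by the six geodesics winds once around $x$, as the polygon $p_1\dots p_6$
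does. This walk has length less than $10R$. It decomposes into cycles and edges
traversed back and forth, so one of these cycles encloses~$x$.
That cycle lies in $B_{2R}(x)$ and avoids $B_{R/10}(x)$, as required.
\end{pf}

\section{The Lower Bound for Finite Point Sets}\label{main}

\begin{thm}\label{mainthm}
Let $N=10^7$, and let $P$ be the set of integer points in $[-3N,3N]^2$.
Every finite plane graph $G$ containing $P$ has $\delta(G)>1.01\,\pi/2$.
Consequently,
\[
  \Delta\ \ge\ 1.01\,\frac\pi2\ >\ 1.586 .
\]
\end{thm}

\begin{pf}
Suppose that $\delta(G)\le\delta_0$. Then $G$ is connected, and we may assume that
the points of $P$ are vertices. The plan is to apply Lemma~\ref{hex} at two scales.
The small scale gives tiles of bounded length, and the large scale gives a cycle of
length $O(N)$ that they tile. Its area is of order $N^2$, which is too large for
Lemma~\ref{tiling}.

Among the isometric cycles of length at most $1000$, let $\M$ consist of those whose
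interiors are maximal under inclusion. By Lemma~\ref{iso}(iii), these interiors are
pairwise disjoint.

\begin{claim}\label{cover}
Every point $x\in B_{2N}(0)\setminus G$ is enclosed by a cycle of $\M$.
\end{claim}

\begin{pf}
Each corner of a regular hexagon with center $x$ and circumradius $100$ is within
distance $1$ of~$P$. By Lemma~\ref{hex}, a cycle of length at most $1000$
encloses~$x$. By Lemma~\ref{iso}(iv), an isometric one does, and hence so does a
maximal one.
\end{pf}

Since $G$ is nowhere dense and $\M$ is finite, the closed regions of the cycles in
$\M$ cover all of $B_{2N}(0)$.

\begin{claim}\label{outer}
Some cycles $C_1,\dots,C_n\in\M$ tile a cycle $Z$ with $|Z|\le10N$ and
$B_{N/10}(0)\subset\inn Z$.
\end{claim}

\begin{pf}
Take a regular hexagon with center $0$ and circumradius~$N$. Its $j$-th corner lies
in the closed region of a cycle of $\M$. Let $p_j$ be any vertex of that cycle.
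Its distance from the corner is at most $500\le N/100$.
Lemma~\ref{hex} gives a cycle $Z$ with $|Z|\le10N$ and
$B_{N/10}(0)\subset\inn Z\subset B_{2N}(0)$.

The cycles of $\M$ have disjoint interiors, so none of them encloses any~$p_j$.
By Lemma~\ref{iso}(ii), $Z$ meets none of these interiors, and so each of them lies
wholly inside or wholly outside~$Z$. Let $C_1,\dots,C_n$ be the cycles whose
interiors lie inside. By Claim~\ref{cover}, these interiors cover
$(\inn Z)\setminus G$, and taking closures gives (T1).
Condition (T2) holds by Lemma~\ref{iso}(iii).
\end{pf}

By Lemma~\ref{iso}(i), each $C_j$ has dilation at most $\delta_0$, so
Lemma~\ref{tiling} applies. Each $C_j$ fits in a square of side $|C_j|/2$, so it
encloses an area of at most $|C_j|^2/4\le250\,|C_j|$. Therefore
\[
  \frac{\pi N^2}{100}\ \le\ \operatorname{area}(\inn Z)
  \ \le\ 250\sum_j|C_j|\ \le\ 250\cdot40\,|Z|\ \le\ 10^5N .
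\]
This says $N\le10^7/\pi$, a contradiction.
\end{pf}

\section{Conclusion and Open Questions}

Theorem~\ref{mainthm} removes the packing hypothesis from~\eqref{old}.
It also passes the value $\pi/2+0.01$, for which Dumitrescu et al.~\cite{degkr}
expected that new ideas would be needed. Our point set is far larger than their
$19\times19$ grid. We have not tried to reduce it, since its size does not
affect~$\Delta$.

The exact value of $\Delta$, between $1.586$ and $1.678$, remains unknown.
One visible loss in our argument is the step $\rho\le\min(r_1,r_2)$ in
Lemma~\ref{two}, which gives away a factor of two for neighbors of equal length.
It would be interesting to know how much a sharper count would gain, and whether a
similar averaging argument proves the packing theorem of~\cite{kkmv} for finite
packings.

\end{document}
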